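# THE LEARNING COEFFICIENT OF A THREE-LAYER NETWORK WITH AT LEAST AS MANY OUTPUTS AS INPUTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The learning coefficient of a three-layer tanh network at the zero function is the real log canonical threshold of a Vandermonde matrix type singularity. Its exact value is known for networks with one input or with very few hidden units. We determine it for every number of inputs and of hidden units, provided that there are at least as many outputs as inputs. It is an explicit concave piecewise linear function of the width. Afterwards we determine it in two large ranges for networks with fewer outputs.

*2020 Mathematics Subject Classification.* 14B05, 14E18, 62F15.

## 1. Introduction

We start by defining the ideals studied in this paper and recalling what is known about their thresholds.

Fix positive integers $M,N,H$ and an integer $Q\ge2$. A degree $d\geq 1$, or a monomial $x^I$ of that degree in $x_1,\dots,x_N$, is called *admissible* if $d\equiv1 \bmod Q$. Let $A=(a_{ih})$ be an $M\times H$ matrix of variables, and $B$ an $H\times N$ matrix of variables with rows $b_1,\dots,b_H$. The *Vandermonde matrix type ideal* is
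$$\mathcal I=\Big(\sum_{h=1}^H a_{ih}\,b_h^I\ \Big|\ 1\le i\le M,\ x^I\text{ admissible}\Big).$$
Take finitely many real generators $g_j$. Let $\lambda$ be the supremum of the $s$ for which $(\sum g_j^2)^{-s}$ is integrable near $0\in\mathbb R^{H(M+N)}$.

For $Q=2$ these equations are, up to non-zero constants, the Taylor coefficients of the network
$$x\mapsto\Big(\sum_h a_{ih}\tanh(b_h\cdot x)\Big)_{i},$$
which has $N$ inputs, $H$ hidden units and $M$ outputs. Then $\lambda$ is the *learning coefficient* for the true function zero. By Watanabe's theory [11], it is the coefficient of the logarithm of the sample size in the Bayesian free energy.

Aoyagi and Watanabe [4] computed $\lambda$ for $M=N=1$. Aoyagi [1, 2, 3] introduced the general ideals, proved upper bounds, and found the exact value for $N=1$ and for a few small values of $H$. Further upper bounds are given by Kurumadani [8]. If one keeps only the monomials of degree one, one obtains reduced rank regression. That case was solved by blow-ups in [5], and recently by counting arcs in [10].

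Our lower bounds rest on the following result [9].

**Theorem 1.1.** *(Mustață.) The log canonical threshold of a non-zero proper ideal $\mathcal J\subset\mathbb C[x_1,\dots,x_n]$ is the minimum over $m\ge1$ of $c_m/m$, where $c_m$ is the codimension of the set of zeros of $\mathcal J$ in $(\mathbb C[t]/t^m)^n$.*

**Remark 1.2.** We always have $2\lambda\ge\operatorname{lct}(\mathcal I)$. Indeed, take a principalization of $\mathcal I$ over $\mathbb R$ [7]. Both numbers are minima of the same ratios of numerical data, but for $2\lambda$ only the divisors with real points above the origin count.

Theorem 4.5 will give $\lambda$ for all $H$, all $Q\geq 2$ and all $M\ge N$. This includes the networks with $M=N$, such as autoencoders. For these, with $Q=2$, the formula begins with
$$2\lambda=\begin{cases}NH-\frac23\lfloor H^2/4\rfloor&\text{if } H\le 2N,\\[2pt] \frac13N(H+2N)&\text{if } 2N\le H\le \frac12N(N+1)(N+2)+1.\end{cases}$$

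We do not construct a principalization. In Section 2 we reduce to the case where the $b_h$ are independent generic arcs in one irreducible set. In Section 3 we bound the order of a Vandermonde determinant on such a set by its codimension. The main point is Proposition 3.3: non-linear relations among the $b_h$ raise this order less efficiently than linear ones. Section 4 contains the proof of the formula, and Section 5 treats two ranges with $M<N$.

We do not settle the remaining cases with $M<N$. We also do not treat non-zero true functions or the order of the associated pole.

## 2. Generic arcs in a contact locus

Let $\Omega$ be an algebraically closed field of uncountable transcendence degree over $\mathbb C$. Put $O=\Omega[[t]]$ and $K=\Omega((t))$. A *cylinder* in $O^N$ is the preimage of a constructible subset of some $(O/t^p)^N$; irreducibility and codimension refer to that subset.

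The *exponents* $d_1\le d_2\le\cdots$ of a matrix over $O$ are the orders of the diagonal entries of its Smith form, completed by $\infty$. Thus $d_1+\dots+d_q$ is the least order of a $q\times q$ minor. We write $a_+=\max(a,0)$, and $|\gamma|$ for the sum of the entries of a vector $\gamma$.

Fix $m\ge1$ and an admissible degree $D>1$. Let $V$ be the $\mathbb C$-span of the admissible monomials of degree at most $D$. Let $\Phi(B)$ be the matrix whose $h$-th row lists their values at $b_h$. Denote by $T(H)$ the codimension of
$$\{(A,B)\bmod t^m\mid A\,\Phi(B)\equiv0\}.$$
The zeros of $\mathcal I$ modulo $t^m$ have codimension at least $T(H)$. If $\Phi(B)$ has exponents $d_l$, its column module modulo $t^m$ has length
$$\ell(B)=\sum_l(m-d_l)_+.$$

**Lemma 2.1.** *The function $T$ is concave on $\mathbb Z_{\ge0}$, and $T(0)=0$.*

*Proof.* For $G\in(V\otimes O/t^m)^M$, let $Z_G$ be its set of zeros in $(O/t^m)^N$. For fixed $B$, the condition $b_1,\dots,b_H\in Z_G$ is linear in $G$, of codimension $M\ell(B)$. The condition $A\Phi(B)\equiv0$ on $A$ has the same codimension. So $T(H)$ is also the codimension of the set of pairs $(G,B)$ with all $b_h\in Z_G$. Projecting to $G$ gives
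$$T(H)=\min_c\big(\operatorname{codim}\{G\mid \operatorname{codim}Z_G=c\}+Hc\big).\tag{1}$$
Both claims follow. ∎

**Definition 2.2.** Let $F\subset\Omega$ be algebraically closed, of finite transcendence degree over $\mathbb C$. Let $Z\subset(O/t^m)^N$ be closed, irreducible and defined over $F$. A matrix $B$ over $O$ is a *sample* (of $Z$) if its rows modulo $t^m$ are independent generic points of $Z$ over $F$, and its higher coefficients are algebraically independent over $F(B\bmod t^m)$. We put
$$\operatorname{codim}B=mNH-\operatorname{trdeg}_{\mathbb C}\mathbb C(B\bmod t^m).$$

Deleting columns from a sample gives a sample in fewer variables.

**Lemma 2.3.** *There is a sample $B$ with $T(H)\ge\operatorname{codim}B+M\ell(B)$.*

*Proof.* Take $c$ attaining the minimum in (1), and a generic point $G$ over $\mathbb C$ of a largest component of the corresponding set. Let $B$ be a sample, over the algebraic closure of $\mathbb C(G)$, of a component of $Z_G$ of codimension $c$. The Zariski closure of $(G,B\bmod t^m)$ over $\mathbb C$ has codimension $T(H)$. On the other hand, $G$ lies in a linear space of codimension $M\ell(B)$ defined over $\mathbb C(B \bmod t^m)$. ∎

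Let $B$ be a sample. Let $F_i$ be the algebraic closure of the field generated over $\mathbb C$ by all coefficients of $b_1,\dots,b_i$. Let $Y_i$ be the cylinder over the Zariski closure of $b_i\bmod t^m$ over $F_{i-1}$, and let $c_i$ be its codimension.

Every permutation of $b_{a+1},\dots,b_H$ is induced by an automorphism of $\Omega$ fixing $F_a$. It follows that $Y_1\supset\dots\supset Y_H$. All $Y_i$ are irreducible and contain the cylinder over $Z$, hence *all* rows of $B$. Additivity of the transcendence degree gives $\operatorname{codim}B=\sum c_i$.

**Lemma 2.4.** *Let $\varphi$ be a row of polynomials over $F_a((t))$. Suppose that the matrix with rows $\varphi(b_{a+1}),\dots,\varphi(b_H)$ has entries in $O$ and exponents $d_l$. Then for $1\le p\le H-a$ the set $\varphi(Y_{a+p})$ lies in an $O$-module with exponents $\min(d_l,d_p)$.*

*In particular, every $q\times q$ minor formed from values of $\varphi$ on $Y_{a+p}$ has order at least $\sum_{l\le q}\min(d_l,d_p)$.*

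*Proof.* By symmetry, the order of a minor does not depend on the choice of its rows. So the first $p-1$ rows have exponents $d_1,\dots,d_{p-1}$. Bring them to Smith form by row and column operations over $F_{a+p-1}[[t]]$.

The $l$-th entry of row $p$ then has order at least $\min(d_l,d_p)$. Otherwise, let $j$ be the least of $l$, $p$ and one plus the rank of the matrix. That entry and the first $j-1$ diagonal entries would give a minor of order less than $d_1+\dots+d_j$.

Since $b_{a+p}$ is generic in $Y_{a+p}$ over $F_{a+p-1}$, the same inequalities hold on all of $Y_{a+p}$. ∎

We apply this to $\varphi=(x_1,\dots,x_N)$. Suppose that $H\ge N$, and let $\delta=(\delta_1,\dots,\delta_N)$ be the exponents of $B$. For $i\le N$ we get $c_i\ge\sum_j\min(\delta_j,\delta_i)$. We also get $\delta_i\le m$, because $Y_i$ is stable under translation by $t^mO^N$.

The lattice $\Gamma=Ob_1+\dots+Ob_N$ has exponents $\delta$, and $b_1,\dots,b_N\in Y_i$. So the lemma gives $Y_i\subset\Gamma$ for $i\ge N$. Put $\eta_i=c_i-|\delta|$ for $i>N$. These numbers are non-negative and non-decreasing, and
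$$\operatorname{codim}B\ \ge\ \sum_{j=1}^N(H+N+1-2j)\,\delta_j+\sum_{i>N}\eta_i.\tag{2}$$

After a change of coordinates in $GL_N(O)$, which preserves $V\otimes O$, we have $\Gamma=\bigoplus t^{\delta_j}O$. We call such coordinates $x_j$ *adapted*, and we call $t^{-\delta_j}x_j$ the *normalized* coordinates. In normalized coordinates, $Y_i$ for $i>N$ is an irreducible cylinder of codimension $\eta_i$ that contains a basis of $O^N$.

## 3. Orders of determinants on a cylinder

For a non-empty cylinder $Y$ and linearly independent $f_1,\dots,f_q\in K[x]$ we put
$$v_Y(f_1\wedge\dots\wedge f_q)=\min_{y_1,\dots,y_q\in Y}\operatorname{ord}\det\big(f_l(y_h)\big).$$
This is finite, because $Y$ is Zariski dense in $K^N$.

**Lemma 3.1.** *The maximum $\omega_l$ of $v_Y$ on $f_l+Kf_1+\dots+Kf_{l-1}$ exists. For every $S\subset\{1,\dots,q\}$ we have*
$$v_Y\Big(\bigwedge_{l\in S}f_l\Big)\le\sum_{l\in S}\omega_l,$$
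*with equality if $S$ is an initial segment.*

*Proof.* Take $y_1\in Y$ at which $g_1=f_1$ has least order. Subtract multiples of $g_1$ from the later polynomials so that they vanish at $y_1$, and continue in this way. We obtain $g_l$ and $y_l$ such that the matrix $(g_l(y_h))$ is triangular, with $\operatorname{ord}g_l(y_l)=v_Y(g_l)$. Hence
$$v_Y(f_1\wedge\dots\wedge f_l)=v_Y(g_1)+\dots+v_Y(g_l).$$
Replacing $g_l$ by another element $g$ of its coset does not change the determinant. So $v_Y(g)\le v_Y(g_l)$, and $\omega_l=v_Y(g_l)$. For general $S$, apply the equality to the subsequence indexed by $S$, whose cosets are smaller. ∎

The next lemma is a version for cylinders of the degeneration to monomial ideals used by de Fernex, Ein and Mustață [6].

**Lemma 3.2.** *Let $Y$ be an irreducible cylinder of codimension $c$, and give the variables weights $w_j\in\mathbb Z$. Suppose that all $w_j>0$, or that $0\in Y$. Consider finitely many polynomials*
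$$g_l=x^{I_l}+(\text{terms of smaller weight})\in K[x].$$
*Then there is $\gamma\in\mathbb Z_{\ge0}^N$ with $|\gamma|\le c$ and $v_Y(g_l)\le\gamma\cdot I_l$ for all $l$.*

*Proof.* We work modulo $t^p$ for a sufficiently large $p>c$. The polynomial $g_{l,s}(x)=s^{w\cdot I_l}g_l(s^{-w}x)$ depends polynomially on $s$, and $g_{l,0}=x^{I_l}$.

Let $\mathcal Y$ be the closure of $\{(s,s^wy)\mid s\in\Omega^*,\ y\in Y\}$ in $\Omega\times(O/t^p)^N$. It is irreducible, and $\operatorname{ord}g_{l,s}\ge v_Y(g_l)$ holds on it. Under either hypothesis it contains $(0,0)$. So its fibre over $s=0$ has a component of codimension $c$.

Let $\gamma_j$ be the generic order of $x_j$ on this component. The component lies in $\prod t^{\gamma_j}O$, so $|\gamma|\le c$. Evaluating $x^{I_l}$ at a generic point gives the inequalities. ∎

Let $s_d=\binom{N+d-1}{d}$. For admissible $k$ we put
$$n_k=\sum_{d\le k}s_d,\qquad \sigma_k=\frac1N\sum_{d\le k}d\,s_d,\qquad \beta_k=\frac{N\sigma_k-n_k}{N+1},$$
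where the sums run over admissible $d$. So there are $n_k$ admissible monomials of degree at most $k$, and their product is $(x_1\cdots x_N)^{\sigma_k}$.

Write $W_k$ for the wedge product of these monomials. A linear substitution multiplies $W_k$ by the $\sigma_k$-th power of its determinant. With positive weights separating the monomials, Lemmas 3.1 and 3.2 give
$$v_Y(W_k)\le\sigma_k\operatorname{codim}Y\tag{3}$$
for irreducible $Y$. Equality holds when $Y$ is a lattice. When $Y$ lies in no proper sublattice, the constant can be improved.

**Proposition 3.3.** *Let $Y$ be an irreducible cylinder of codimension $\eta$ that contains a basis of $O^N$. Then $v_Y(W_k)\le\beta_k\,\eta$.*

*Proof.* We may assume that $Y$ contains the standard basis. Put $y=1-\sum x_j^Q$. The polynomials
$$f_I=x^I\,y^{(k-|I|)/Q}\qquad(x^I\text{ admissible},\ |I|\le k)$$
arise from the monomials by a unitriangular change of basis. Give $x_1,\dots,x_N,y$ formal integer weights $w_1,\dots,w_N,w_0$ for which the $f_I$ have distinct weights, and order the $f_I$ accordingly. Lemma 3.1 gives numbers $\omega_I$ with sum $v_Y(W_k)$.

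We bound these same numbers once at each basis vector. Fix $a\in\{1,\dots,N\}$, and put
$$u_j=x_j/x_a\quad(j\ne a),\qquad u_a=y/x_a^Q=x_a^{-Q}-1-\sum_{j\ne a}u_j^Q.$$
The map $x\mapsto u$ is étale on $x_a\neq0$. So it sends the part of $Y$ where $x_a$ is a unit to an irreducible cylinder of codimension $\eta$. This cylinder contains $0$, the image of the $a$-th basis vector.

Each $f_I/x_a^k$ is a monomial in $u$. The weights $w_j-w_a$ for $u_j$ and $w_0-Qw_a$ for $u_a$ order these monomials as before. Lemma 3.2 therefore gives $\gamma^{(a)}\ge0$ with $|\gamma^{(a)}|\le\eta$ and
$$\omega_I\le\sum_{j\ne a}\gamma^{(a)}_jI_j+\gamma_a^{(a)}\,\frac{k-|I|}Q\qquad\text{for all }I.$$

Multiply this by $I_a/|I|$, and sum over $a$ and $I$. Generating functions give
$$\sum_{|I|=d}I_a=\frac{d\,s_d}N,\qquad\sum_{|I|=d}I_aI_j=\frac{d(d-1)s_d}{N(N+1)}\quad(j\neq a).$$
We obtain $\sum_I\omega_I\le\max(\beta_k,\beta')\,\eta$, where
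$$\beta_k=\sum_{d\le k}\frac{(d-1)s_d}{N+1},\qquad \beta'=\sum_{d\le k}s_d\frac{k-d}Q=\sum_{d\le k}n_{d-Q},$$
with $n_{1-Q}=0$.

It remains to show that $(N+1)n_{d-Q}\le(d-1)s_d$ for admissible $d$. This is clear for $d=1$. If it holds for $d$, then
$$(N+1)n_d\le(N+d)s_d=(d+1)s_{d+1}\le(d+Q-1)s_{d+Q},$$
because $Q\ge2$. ∎

For small widths we also need a relation involving only a few monomials of degree $Q+1$. Let $B$ be a sample with $P=H-N>0$.

For $g\in V$, let $\tilde g$ be $g$ minus the linear form that agrees with $g$ at $b_1,\dots,b_N$. It has coefficients in $F_N((t))$ and is integral on $\Gamma$. On columns this operation is the map
$$\pi:O^N\oplus O^P\to O^P,\qquad(\xi',\xi'')\mapsto\xi''-B''B'^{-1}\xi',$$
where $B'$ and $B''$ consist of the first $N$ and the last $P$ rows of $B$.

Let $e_l$ be the exponents of $\pi\Phi(B)$, and put
$$\rho_l=(m-e_l)_+,\qquad R=\sum_l\rho_l,\qquad R_{p,q}=\sum_{l\le q}\max(\rho_l,\rho_p),\qquad\varepsilon_j=\frac m{Q+1}-\delta_j.$$
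Both $(\rho_l)$ and $(\varepsilon_j)$ are non-increasing. We have
$$\ell(B)\ge Nm-|\delta|+R,\qquad\qquad\sum_{p=1}^PR_{p,q}\le(P+q-1)R.\tag{4}$$
The first inequality holds because $\pi$ kills the columns of $B$. The second holds because at most $P+q-1$ pairs $(l,p)$ have a given minimum.

**Proposition 3.4.** *Let $1\le p\le P$ and $Y=Y_{N+p}$, and use adapted coordinates.*

1. *For distinct non-linear admissible monomials $g_1,\dots,g_q$ of degree at most $D$,*
$$v_Y(x_1\wedge\dots\wedge x_N\wedge g_1\wedge\dots\wedge g_q)\ge|\delta|+qm-R_{p,q}.$$
2. *There is $\gamma\ge0$ with $|\gamma|\le\eta_{N+p}$ such that, for every set $S$ of pairs $(a,b)$ with $1\le a\le b\le N$,*
$$\sum_{(a,b)\in S}(\gamma_a+\gamma_b)\ \ge\ \sum_{(a,b)\in S}\big((Q-1)\varepsilon_1+\varepsilon_a+\varepsilon_b\big)-R_{p,|S|}.$$

*Proof.* (1) Replace each $g_l$ by $\tilde g_l$, and expand the determinant along the $N$ linear columns. Their minors have order at least $|\delta|$. By Lemma 2.4 with $a=N$, the complementary minors have order at least
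$$\sum_{l\le q}\min(e_l,e_p)\ge qm-R_{p,q}.$$

(2) First let $x$ denote the normalized coordinates. On the part of $Y$ where $x_1$ is a unit, we use the étale map $u_j=x_1^{Q-1}x_j$. Multiplication by the unit $x_1^{Q-1}$ turns $x_j$ into $u_j$, and $x_1^{Q-1}x_ax_b$ into $u_au_b$.

Choose positive weights for the $u_j$ that separate these monomials and put the linear ones first. Since $Y$ contains a basis, $v_Y(x_1\wedge\dots\wedge x_N)=0$. Lemmas 3.1 and 3.2 now give $\gamma$ with
$$v_Y\Big(x_1\wedge\dots\wedge x_N\wedge\bigwedge_Sx_1^{Q-1}x_ax_b\Big)\le\sum_S(\gamma_a+\gamma_b).$$
Passing to adapted coordinates increases the left side by
$$|\delta|+\sum_S\big((Q-1)\delta_1+\delta_a+\delta_b\big).$$
Comparison with (1) finishes the proof. ∎

## 4. Determination of the threshold

For admissible $k$ and $0\le z\le N$ we define
$$L_{k,z}(H)=Mn_k+\frac{z\,(H-M\sigma_k+N-z)}{k+Q}+\frac{(N-z)(H-M\sigma_k-z)}k.$$
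The following upper bound needs no hypothesis on $M$. Bounds of a similar kind are obtained by blow-ups in [2].

**Proposition 4.1.** *If $z\le H$, then $2\lambda\le L_{k,z}(H)$.*

*Proof.* Put $\gamma_j=1/(k+Q)$ for $j\le z$ and $\gamma_j=1/k$ for $j>z$. For small $\epsilon>0$, consider the real matrices $B=(X,\,XU+X')$ of the following form:

- $X$ is $H\times z$ with entries $O(\epsilon^{1/(k+Q)})$, and its top $z\times z$ block is $\epsilon^{1/(k+Q)}$ times a matrix near the identity;
- $U$ is $z\times(N-z)$ with bounded entries;
- $X'$ has entries $O(\epsilon^{1/k})$, and its top $z$ rows are zero.

They fill a set whose volume has the order of $\epsilon$ to the power
$$H|\gamma|-z(N-z)\Big(\frac1k-\frac1{k+Q}\Big).$$

After a bounded unipotent substitution, the column $(b_h^I)_h$ has size $O(\epsilon^{\gamma\cdot I})$. For admissible $|I|>k$ this is $O(\epsilon)$.

The $n_k$ remaining columns define a linear map that sends a small fixed cube in $\mathbb R^H$ into a box with sides $O(\epsilon^{\gamma\cdot I})$. Cut this box into cubes of side $\epsilon$. One of them has a preimage of volume at least a constant times $\epsilon^{n_k-\sigma_k|\gamma|}$. Translate this preimage so that it contains $0$, and take all rows of $A$ in it.

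So in every neighbourhood of the origin, the generators of $\mathcal I$ are $O(\epsilon)$ on a set of volume at least a constant times $\epsilon^{L_{k,z}(H)}$. This implies the claim. ∎

For the rest of this section we assume $M\ge N$. Put $\Lambda(H)=\min_{k,z}L_{k,z}(H)$.

**Remark 4.2.** We have $L_{k,N}=L_{k+Q,0}$. For $z<N$, the function $L_{k,z+1}$ has a smaller slope than $L_{k,z}$, and the two agree at the positive integer
$$H_{k,z}=M\sigma_k-N+2z+1.$$
These integers increase with $(k,z)$ in the lexicographic order, since $\sigma_{k+Q}-\sigma_k\ge3$. So they are exactly the break points of $\Lambda$, and $\Lambda(0)=L_{1,0}(0)=0$. Moreover, the minimum defining $\Lambda(H)$ is attained with $z\le H$.

With $r=N-z$ and $\alpha_j=2(z+1-j)$ we have
$$\Lambda(H_{k,z})=Mn_k+\frac{z(z+1)}{k+Q}-\frac{r(r-1)}k=Mn_k+\sum_{j\le z}\frac{\alpha_j}{k+Q}+\sum_{z<j\le N}\frac{\alpha_j}k.\tag{5}$$

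By Lemma 2.1, it suffices to bound $T$ at the break points.

**Proposition 4.3.** *If $k>1$, $D\ge k+Q$ and $H=H_{k,z}$, then $T(H)\ge m\Lambda(H)$.*

*Proof.* We drop the index $k$ from $n,\sigma,\beta$. Note that
$$\beta\ge \frac{2s_3}{N+1}=\frac{N(N+2)}3\ge\max(1,\,2N-3).\tag{6}$$
Put $i=n+z$. Since $M\sigma\ge N\sigma=n+(N+1)\beta$, we have $N<i\le H$. Take a sample as in Lemma 2.3, and put $Y=Y_i$ and $\eta=\eta_i$. By (2),
$$\operatorname{codim}B\ge\sum_j(M\sigma+\alpha_j)\delta_j+(H-i+1)\eta.\tag{7}$$

Use adapted coordinates. Order the admissible monomials of degree at most $k+Q$ by positive weights that separate them and refine the degree. Let $\omega_I$ be the numbers of Lemma 3.1. Lemma 3.2 and Proposition 3.3, applied in normalized coordinates, give $\gamma\ge0$ with $|\gamma|\le\eta$ and
$$\delta\cdot I\le\omega_I\le(\delta+\gamma)\cdot I,\qquad\sum_{|I|\le k}\omega_I\le\sigma|\delta|+\beta\eta.$$

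Let $d_l$ be the exponents of $\Phi(B)$. For a set $S$ of at most $i$ of our monomials, Lemmas 2.4 and 3.1 give $\sum_{l\le|S|}d_l\le\sum_S\omega_I$. Hence
$$\ell(B)\ge\sum_{S}(m-\omega_I).$$

We average this inequality over a random set $S$. Start from all admissible monomials of degree at most $k$. For $j\le z$, add $x_j^{k+Q}$ with probability $\alpha_j/(M(k+Q))$. For $j>z$, remove $x_j^k$ with probability $-\alpha_j/(Mk)$. These are probabilities, since $|\alpha_j|\le2N$ and $k\ge3$. We obtain
$$M\ell(B)\ge M(mn-\sigma|\delta|-\beta\eta)+\sum_{j\le z}\alpha_j\Big(\frac m{k+Q}-\delta_j-\gamma_j\Big)+\sum_{j>z}\alpha_j\Big(\frac mk-\delta_j\Big).$$

When we add (7), all $\delta_j$ cancel. Using (5) and $\sum_{j\le z}\alpha_j\gamma_j\le2z\eta$, we find
$$T(H)-m\Lambda(H)\ge(H-i+1-M\beta-2z)\,\eta=\big(M(\sigma-\beta)-n-N-z+2\big)\eta.$$
Now $M(\sigma-\beta)\ge N(\sigma-\beta)=n+\beta$ and $z\le N-1$. So the coefficient of $\eta$ is at least $\beta-2N+3$, which is non-negative by (6). ∎

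**Proposition 4.4.** *If $H=H_{1,z}$, then $T(H)\ge m\Lambda(H)$.*

*Proof.* Put $r=N-z$ and $P=H-z$. Then
$$P+r-1=M,\qquad P\ge z+1.$$
Take a sample $B$ as in Lemma 2.3. After permuting the coordinates, the upper left $z\times z$ minor has the least order among all minors of that size.

Let $B_0$ be the sample formed by the first $z$ columns. In this proof, $\delta,\eta_i,\pi,R,\varepsilon_j$ refer to $B_0$, so that $z$ takes the place of $N$ in (2), (4) and Proposition 3.4. If $z=0$, then $\pi$ is the identity and $R=0$.

*Step 1: the last $r$ columns.* The module
$$C=O^P/(\operatorname{im}\pi\Phi(B_0)+t^mO^P)$$
has length $mP-R$. Let $g$ be the length of the submodule generated by the images of the last $r$ columns of $B$. As in (4),
$$\ell(B)\ge zm-|\delta|+R+g.$$

Every quotient of $C$ has a socle of dimension at most $P$. Counting composition series, we see that the submodules of length $g$ form a family of dimension at most $(P-1)g$. So the $r$-tuples generating such a submodule form a set of dimension at most $(P-1+r)g=Mg$.

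By Cramer's rule, the top $z$ entries $\xi'$ of each of the last $r$ columns $\xi$ lie in the column span of the top block of $B_0$. This is a condition of codimension $|\delta|$. Since $(\xi',\pi\xi)$ are linear coordinates for $\xi$, we get
$$\operatorname{codim}B\ge\operatorname{codim}B_0+r|\delta|+r(mP-R)-Mg.$$

Add $M\ell(B)$, and insert (2) and (5). Since $rP+Mz=MN-r(r-1)$, the result is
$$T(H)-m\Lambda(H)\ \ge\ \sum_{p=1}^P\eta_{z+p}+(P-1)R-\sum_{j=1}^z\alpha_j\varepsilon_j.\tag{8}$$
If $z=0$ or $\varepsilon_1\le0$, we are done. So suppose that $\varepsilon_1>0$.

*Step 2: the first $z$ columns.* Apply Proposition 3.4(2) to the pairs $(j,j)$ with $\varepsilon_1+2\varepsilon_j>0$. As $Q\ge2$, it gives
$$\eta_{z+p}\ge\sum_{j=1}^z\Big(\varepsilon_j+\frac{\varepsilon_1}2\Big)_+-\frac12R_{p,z}.$$
We sum over $p$ and use (4). Since $P+z-1\le2(P-1)$ and $P\ge z+1$, we obtain
$$\sum_p\eta_{z+p}+(P-1)R\ \ge\ (z+1)\sum_{j=1}^z\Big(\varepsilon_j+\frac{\varepsilon_1}2\Big)_+.\tag{9}$$

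Put $q=\lfloor(z+1)/2\rfloor$. For $j>q$ we have $\alpha_j\varepsilon_j\le(z+1)(\varepsilon_j)_+$. For $j\le q$ we have
$$\alpha_j\varepsilon_j\le(z+1)\varepsilon_j+(z+1-2j)\varepsilon_1,$$
and
$$\sum_{j\le q}(z+1-2j)=q(z-q)\le q\,\frac{z+1}2.$$
So $\sum_j\alpha_j\varepsilon_j$ is at most the right side of (9), and the right side of (8) is non-negative. ∎

**Theorem 4.5.** *Let $M\ge N\ge1$, $Q\ge2$ and $H\ge1$. Then*
$$2\lambda=\operatorname{lct}(\mathcal I)=\min_{k,z}\Big(Mn_k+\frac{z\,(H-M\sigma_k+N-z)}{k+Q}+\frac{(N-z)(H-M\sigma_k-z)}k\Big),$$
*where $k$ runs over $1,1+Q,1+2Q,\dots$ and $z$ over $0,\dots,N$.*

*Proof.* Choose a break point $H_{k,z}\ge H$, and take $D=k+Q$. By Propositions 4.3 and 4.4, the inequality $T\ge m\Lambda$ holds at all break points up to $H_{k,z}$. It also holds at $0$.

The function $T$ is concave, and $\Lambda$ is affine between these points. So $T(H)\ge m\Lambda(H)$ for every $m$, and Theorem 1.1 gives $\operatorname{lct}(\mathcal I)\ge\Lambda(H)$. We conclude by Remark 1.2, Proposition 4.1 and Remark 4.2. ∎

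**Example 4.6.** Take $M=N=Q=2$. The first break points are $H=1,3,13,15$, where $2\lambda$ equals
$$2,\quad \tfrac{14}3,\quad\tfrac{34}3,\quad\tfrac{62}5.$$
For $H=14$ we find $2\lambda=178/15$. Scaling both input directions equally, that is, taking $z\in\{0,N\}$, only gives the upper bound $12$.

## 5. Networks with fewer outputs

The estimates of Sections 2 and 3 do not use the hypothesis $M\ge N$. They also determine $\lambda$ in the following two ranges.

**Theorem 5.1.** *If $H\le n_k-M\sigma_k+1$ for some admissible $k$, then $2\lambda=\operatorname{lct}(\mathcal I)=MH$.*

*Proof.* Taking all entries of $A$ of size $\epsilon$ shows that $2\lambda\le MH$.

Conversely, take $D\ge k$ and a sample as in Lemma 2.3, and let $d_l$ be the exponents of $\Phi(B)$. For $i\le H$, inequality (3) and Lemma 2.4 give
$$\sigma_kc_i\ge v_{Y_i}(W_k)\ge(n_k-i+1)d_i\ge M\sigma_kd_i.$$
Hence $T(H)\ge\sum_i\big(c_i+M(m-d_i)\big)\ge mMH$. ∎

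**Theorem 5.2.** *Let $Q=2$, $M\le N$ and $H\ge M+3N$. Suppose that*
$$M\ \ge\ \frac N3+\frac{N(N-M)}{3(H-N)}+2+\frac{2H}{N^2}.\tag{10}$$
*Then $2\lambda=\operatorname{lct}(\mathcal I)=N(H+2M)/3$.*

*Proof.* The upper bound is $L_{1,N}(H)$. For the lower bound, take a sample as in Lemma 2.3. Put $P=H-N$ and $E=\sum\varepsilon_j$, and let $\bar\eta$ be the mean of $\eta_{N+1},\dots,\eta_H$. By (2) and (4),
$$T(H)-mL_{1,N}(H)\ge P\bar\eta+MR-\sum_j(H-M+N+1-2j)\varepsilon_j.$$
Since $\varepsilon_j\le\varepsilon_1$, it suffices to show that
$$P\bar\eta+MR\ \ge\ (H-M-N+1)E+N(N-1)\varepsilon_1.\tag{11}$$

Apply Proposition 3.4(2) to the set of all pairs, and average over $p$ using (4). This gives
$$\bar\eta+\Big(\frac1{N+1}+\frac N{2P}\Big)R\ \ge\ E+\frac N2\varepsilon_1.$$
Write $\sigma=\sigma_3=1+(N+1)(N+2)/2$, so that there are $N(\sigma-1)/3$ cubic monomials. In the same way, (3) and Proposition 3.4(1) give
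$$\sigma\bar\eta+\Big(1+\frac{N(\sigma-1)}{3P}\Big)R\ \ge\ (\sigma-1)E.$$

Add $2(N-1)$ times the first inequality and $\tau$ times the second, where
$$\tau=\frac{H-M-3N+3}{\sigma-1}\in\Big[0,\frac{2H}{N^2}\Big].$$
The right side becomes that of (11). The coefficient of $\bar\eta$ is $P-M+1+\tau$, which is at most $P$ by (10). The coefficient of $R$ is at most
$$2+\tau+\frac N3+\frac{N(N-M)}{3P},$$
which is at most $M$ by (10). Since $\bar\eta,R\ge0$, this proves (11). ∎

**Remark 5.3.** Without its last two terms, (10) is equivalent to $N(H+2M)/3\le MH$. That condition is necessary for the conclusion.

**Example 5.4.** For a tanh network with $784$ inputs and $10$ outputs, Theorem 5.1 with $k=3$ gives $\lambda=5H$ for all $H\le7\cdot10^7$. With $100$ inputs and $50$ outputs, Theorem 5.2 gives $\lambda=50(H+100)/3$ for $350\le H\le70000$.
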